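\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem*{ConNot}{Conventions and Notations}

\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\def\C{\mathrm C}
\def\N{\mathrm N}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\om}{\omega^{\#}}
\newcommand{\uom}{\underline{\omega}^{\#}}

\begin{document}

\title{Selfcoincidences and liftings in Nielsen theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20; Secondary 54H25, 55N22}
\keywords{Nielsen number; looseness obstruction; covering transformation.}

\begin{abstract}
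Koschorke proved that the Nielsen coincidence numbers of two maps from
$S^m$ to a manifold $N$ equal $0$ or the order of $\pi_1(N)$, except
that $1$ may occur for certain nonorientable $N$ with fundamental group
of order two. We give a short proof of this result and of the
accompanying vanishing theorem for selfcoincidences. If $\pi_1(N)$ has
more than two elements, finitely many or not, both follow from
additivity and the fact that distinct liftings of a map never meet. The
geometric comparison of Nielsen classes in the root case is not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to simplify the proof of the main theorem
of U.~Koschorke's paper~\cite{K2}. Let $N$ be a connected smooth
$n$-manifold without boundary, let $k\le\infty$ be the order of its
fundamental group, and assume $m,n\ge2$. Two maps
$f_1,f_2\colon S^m\to N$ have the coincidence set
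\[
 \C(f_1,f_2)=\{x\in S^m\mid f_1(x)=f_2(x)\},
\]
and the pair is called {\it loose} if homotopies can make this set
empty. In~\cite{K1} Koschorke introduced an obstruction to looseness,
\[
 \om(f_1,f_2)\in\pi_m\bigl(S^n\wedge(\Omega N)^+\bigr).
\]
It has a component for each $A\in\pi_1(N)$. The {\it Nielsen number}
$\N^\#(f_1,f_2)$ counts the nonzero components, and $\N(f_1,f_2)$ counts
those which remain nonzero after stabilization. We write
$\deg^\#=\om(-,y_0)$, where $y_0$ is the base point of $N$, and $\inv$
for the involution which takes $\om(f_1,f_2)$ to $\om(f_2,f_1)$. The
definitions are recalled in sections~\ref{sec:obs} and~\ref{sec:nielsen}.

We prove the following two results, the second being the main theorem.

\begin{Thm}[{\cite[1.21]{K2}}]\label{thm:van}
Suppose that $k>2$, or that $k=2$ and $N$ is orientable. Then
$\om(f,f)=0$ for every $f\colon S^m\to N$. Moreover, for all
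$[f_1],[f_2]\in\pi_m(N)$,
\[
 \om(f_1,f_2)=\deg^\#(f_1-f_2)\ \in\ \ker(\id+\inv).
\]
\end{Thm}

Call $N$ {\it exceptional} if $k=2$ and $N$ is closed, nonorientable
and of even dimension, with Euler characteristic $\chi(N)\ne0$.

\begin{Thm}[{\cite[1.31]{K2}}]\label{thm:main}
For any $f_1,f_2\colon S^m\to N$ the numbers $\N^\#(f_1,f_2)$ and
$\N(f_1,f_2)$ lie in $\{0,k\}$ if $N$ is not exceptional, and in
$\{0,1,2\}$ if it is.
\end{Thm}

All three values occur for $N=\RP(n)$ when $m=n$ is even
(see~\cite[\S1]{K2}).

The idea is as follows. Lift $f_1,f_2$ to maps $u,v$ into the universal
covering space. The components of $\om(f_1,f_2)$ become the invariants
$\om(u,gv)$, where $g$ runs through the covering transformations. For
$g\ne1$ the maps $v$ and $gv$ never meet, so additivity gives
\[
 \om(u,v)-\om(u,gv)=\om(v,v).
\]
{\it The right hand side does not depend on $u$.} If $k>2$, we compute
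it by taking for $u$ a third lifting of $f_2$. Both coincidence sets on
the left are then empty, and so $\om(v,v)=0$. Returning to the original
$u$, we find that all components are equal. If $k=2$ and $N$ is
orientable, we take a constant map for $u$ instead.

The proof in~\cite{K2} rests on an analysis of the root case, where one
map is constant (\cite[3.12]{K2}, compare \cite[4.3]{K1}). The other map
is put into a normal form in which its Nielsen classes are parallel
submanifolds. These are moved into one another by isotopies, and the
effect on loops and framings is determined, separately for $(f,y_0)$ and
$(y_0,f)$. This requires $k<\infty$, and infinite groups are handled by
another deformation argument \cite[1.3]{K2}. Here the normal form, the
isotopies and the separate treatment of infinite groups all disappear.
Orientations enter only when $k=2$, where we use an easy special case of
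Koschorke's comparison.

Our ingredients are known. Additivity and the description of $\om(f,f)$
come from \cite{K1} and~\cite{K2}, and the description of Nielsen
classes by liftings is classical (for the present setting
see~\cite[3.4]{K3}). We include proofs of all three. Subtracting a loose
pair is also Koschorke's device \cite[(1.19)]{K2}. In later work he
extends theorem~\ref{thm:main} to further Nielsen numbers, again by way
of the root case \cite[1.34]{K4}. Closest to our argument are
\cite[1.11]{K5}, where a covering transformation and Hopf--Ganea
invariants give criteria for the values $0,1,k-1,k$, and
\cite[1.26]{K4}, where two liftings to an intermediate covering space
are paired. What we add is the substitution of a third lifting in the
identity above.

Theorem~1.21 of~\cite{K2} has one more clause. Following Dold and
Gon\c calves~\cite{DG}, call $(f,f)$ {\it loose by small deformation} if
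$f$ has arbitrarily close approximations which coincide with it nowhere.

\begin{Pro}\label{pro:small}
Suppose that

{\rm (i)} $k>2$; or

{\rm (ii)} $k=2$, $N$ is orientable, and $m<2n-2$ or $m\le n+3$.

\noindent
Then $(f,f)$ is loose by small deformation for every $f\colon S^m\to N$.
\end{Pro}

In~\cite{K2} the dimension restriction is imposed in case~(i) as well.
It is removed in \cite[1.26]{K4} when $\pi_1(N)$ has a nontrivial proper
subgroup, and a third lifting covers groups of odd prime order too.
The proof is in section~\ref{sec:loose}; the two theorems do not depend
on it.

\begin{ConNot}
We write $S^m=\RR^m\cup\{\infty\}$, with base point $0$. Fix a
Riemannian metric on $N$ and a basis of $T_{y_0}N$, and lift both to the
universal covering $p\colon(\tilde N,\tilde y_0)\to(N,y_0)$. This orients
$\tilde N$. The group of covering transformations is denoted by $G$.
Paths are composed from left to right, and a point also stands for the
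corresponding constant map.
\end{ConNot}

\section{Looseness obstructions}\label{sec:obs}

We recall the construction of $\om$ and check three formal properties.

For any space $X$, the Pontryagin--Thom construction identifies
$\pi_m(S^n\wedge X^+)$ with the group of bordism classes of triples
$(C,\varphi,\ell)$. Here $C\subset\RR^m$ is a compact submanifold of
codimension $n$ without boundary, $\varphi$ is a framing of its normal
bundle, and $\ell\colon C\to X$ is a map. Bordisms are embedded in
$\RR^m\times[0,1]$, and the sum is the union of representatives lying in
opposite half spaces.

Given $f_1,f_2\colon S^m\to N$, choose {\it tails}, i.e.\ piecewise
smooth paths $\gamma_i$ from $y_0$ to $f_i(0)$. For based maps we take
constant tails, and during a homotopy the tails are dragged along.
Deform $(f_1,f_2)$ until it is {\it generic}: smooth, transverse to the
diagonal of $N\times N$, and without a coincidence at $\infty$. For
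$x\in\RR^m$ let $\alpha_i(x)$ be the path $\gamma_i$ followed by
$t\mapsto f_i(tx)$, $0\le t\le1$.

At a point $x$ of $C=\C(f_1,f_2)$ the map $df_2-df_1$ identifies the
normal space of $C$ with $T_{f_1(x)}N$. Parallel transport along
$\alpha_1(x)$ identifies the latter with $T_{y_0}N=\RR^n$. This defines a
framing $\varphi$, and we put
\[
 \om(f_1,f_2)=[C,\varphi,\ell],\qquad
 \ell(x)=\alpha_1(x)\,\alpha_2(x)^{-1}\in\Omega N.
\]
This is the definition of \cite[\S3]{K2}, with $C$ contracted to the base
point along straight lines. Since $n\ge2$, a generic homotopy has no
coincidences at $\infty$, and the same construction turns it into a
bordism. So $\om(f_1,f_2)$ depends only on the two elements of
$\pi_m(N,y_0)$ given by the maps and their tails. Clearly it vanishes if
$C$ is empty.

Forgetting $\ell$ gives a class $\uom(f_1,f_2)\in\pi_m(S^n)$. Restricting
the triple to $\ell^{-1}(A)$, for a path component
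$A\in\pi_0(\Omega N)=\pi_1(N)$, gives the component
\[
 \om_A(f_1,f_2)\in\pi_m(S^n\wedge A^+).
\]
Interchanging $f_1$ and $f_2$ reverses each loop and composes the framing
with the negative of the transport around that loop. This operation on
triples is the involution~$\inv$.

\begin{Lem}\label{lem:add}
The map $\om\colon\pi_m(N)\oplus\pi_m(N)\to\pi_m(S^n\wedge(\Omega N)^+)$
is a homomorphism.
\end{Lem}

\begin{proof}
Let $\gamma_1$ be constant and let $\gamma_2$ be a fixed path ending at
some $y_1\ne y_0$. Represent two elements of the domain by generic pairs
which equal $(y_0,y_1)$ outside compact subsets of the half spaces
$x_1<0$ and $x_1>0$, respectively. Their sum is represented by the pair
which agrees with each of them on its half space. No segment $[0,x]$
passes from one half space to the other, so the triple of the sum is the
union of the two triples.
\end{proof}

All this applies to $\tilde N$ as well. As $\tilde N$ is simply
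connected, tails make no difference there, and $\om(u,v)$ depends only on
the free homotopy classes of $u,v\colon S^m\to\tilde N$.

\begin{Lem}\label{lem:lift}
Let $u,v$ be the liftings of $f_1,f_2$ determined by the tails. Given
$A\in\pi_1(N)$, let $g\in G$ be such that the loops in $A$ lift to paths
from $\tilde y_0$ to $g\tilde y_0$. Then a homotopy equivalence
$A\to\Omega\tilde N$ carries $\om_A(f_1,f_2)$ to $\om(u,gv)$.
\end{Lem}

\begin{proof}
We may assume that $(f_1,f_2)$ is generic. The paths $\alpha_i(x)$ lift
to paths $\tilde\alpha_i(x)$ from $\tilde y_0$ to $u(x)$ and $v(x)$,
respectively. If $x\in C$, then $u(x)=hv(x)$ for exactly one $h\in G$,
and $\ell(x)$ lifts to the path
$\tilde\alpha_1(x)\,(h\tilde\alpha_2(x))^{-1}$, which ends at
$h\tilde y_0$. Thus $\ell^{-1}(A)=\C(u,gv)$. The two framings agree
because $p$ is a local isometry.

Fix a path $\delta$ from $\tilde y_0$ to $g\tilde y_0$. As the tail of
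$gv$ use $\delta$ followed by the $g$-translate of the tail of $v$. The
loop which $(u,gv)$ assigns to $x$ is then the lifting of $\ell(x)$
followed by $\delta^{-1}$. Lifting and appending $\delta^{-1}$ is the
required homotopy equivalence.
\end{proof}

Finally let $f\colon S^m\to N$ be smooth, and let $s$ be a section of
$f^*TN$ which is transverse to the zero section, with $s(\infty)\ne0$.
Transport along the paths $\alpha_1(x)$ of $f_1=f$ turns $s|_{\RR^m}$
into a map $\RR^m\to\RR^n$.

\begin{Lem}\label{lem:self}
The class $\om(f,f)$ is represented by $s^{-1}(0)$, framed by $ds$, with
all loops constant. Hence $\om(f,f)=0$ if and only if $\uom(f,f)=0$.
Moreover $\uom(f,f)=\uom(v,v)$ for the lifting $v$ of $f$ determined by
the tail.
\end{Lem}

\begin{proof}
Use the pair $(f_1,f_2)=(f,\exp(\eps s))$ with $\eps>0$ small. Its
coincidence set is $s^{-1}(0)$, and there $df_2-df_1=\eps\,ds$. Letting
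$\eps$ tend to $0$ deforms $\ell(x)$ into $\alpha_1(x)\alpha_1(x)^{-1}$,
which shrinks to the constant loop, continuously in $x$. The last claim
holds since $f^*TN=v^*T\tilde N$.
\end{proof}

\section{Selfcoincidences}\label{sec:self}

Let $u,v\colon S^m\to\tilde N$ be arbitrary maps and let $1\ne g\in G$.
In the abelian group $\pi_m(\tilde N)\oplus\pi_m(\tilde N)$ we have
$(u,v)-(u,gv)=(v,v)-(v,gv)$. Since $g$ has no fixed points, $\C(v,gv)$ is
empty. Therefore lemma~\ref{lem:add} yields
\begin{equation}\label{eq:key}
 \om(u,v)-\om(u,gv)=\om(v,v).
\end{equation}

\begin{Pro}\label{pro:van}
If $k\ge2$ and $N$ is not exceptional, then $\om(v,v)=0$ for every
$v\colon S^m\to\tilde N$.
\end{Pro}

\begin{proof}
Fix $g\ne1$ in $G$, and make $v$ smooth.

{\it Case 1: $k>2$.} Choose $h\in G\setminus\{1,g\}$ and put $u=hv$
in~\eqref{eq:key}. Both $\C(hv,v)$ and $\C(hv,gv)$ are empty, so the left
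hand side is zero.

{\it Case 2: $N$ is orientable.} Let $y\ne v(\infty)$ be a regular value
of $v$. The pairs $(y,v)$ and $(gy,gv)$ have the same coincidence
manifold $v^{-1}(y)$. The first pair frames it by $dv$ and a fixed
positive basis of $T_y\tilde N$, the second by $d(gv)$ and a fixed
positive basis of $T_{gy}\tilde N$. As $g$ preserves the orientation,
these framings are homotopic. The constant maps $gy$ and $y$ are
homotopic too, so
\[
 \uom(y,v)=\uom(gy,gv)=\uom(y,gv).
\]
Now~\eqref{eq:key} with $u=y$ gives $\uom(v,v)=0$, and
lemma~\ref{lem:self} applies.

{\it Case 3: $N$ is noncompact, or closed with $\chi(N)=0$.} This
includes all $N$ of odd dimension. As is well known, such a manifold has
a vector field without zeros. Pull it back to $v^*T\tilde N$ and use it
as $s$ in lemma~\ref{lem:self}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:van}]
Proposition~\ref{pro:van} and lemma~\ref{lem:self} give $\om(f,f)=0$ for
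all $f$. Hence, by lemma~\ref{lem:add},
\begin{gather*}
 \om(f_1,f_2)=\om(f_1-f_2,y_0)+\om(f_2,f_2)=\deg^\#(f_1-f_2),\\
 (\id+\inv)(\deg^\#(f))=\om(f,y_0)+\om(y_0,f)=\om(f,f)=0.
\end{gather*}
In particular $\om$ and $\deg^\#$ have the same image, and it lies in
$\ker(\id+\inv)$.
\end{proof}

\section{Nielsen numbers}\label{sec:nielsen}

\begin{Def}[{cf.~\cite[5.1]{K2}}]\label{def:nielsen}
Let $\tilde\omega_A(f_1,f_2)$ be the image of $\om_A(f_1,f_2)$ in the
stable group $\pi_m^S(S^n\wedge A^+)=\Omega^{\mathrm{fr}}_{m-n}(A)$. Put
\begin{align*}
 \N^\#(f_1,f_2)&=\#\{A\in\pi_1(N)\mid\om_A(f_1,f_2)\ne0\},\\
 \N(f_1,f_2)&=\#\{A\in\pi_1(N)\mid\tilde\omega_A(f_1,f_2)\ne0\}.
\end{align*}
\end{Def}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Both numbers lie between $0$ and $k$, which settles the case $k=1$ and
the exceptional case. Otherwise let $u,v$ be the liftings of $f_1,f_2$.
By~\eqref{eq:key} and proposition~\ref{pro:van},
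\begin{equation}\label{eq:equal}
 \om(u,gv)=\om(u,v)\qquad\text{for all }g\in G.
\end{equation}
By lemma~\ref{lem:lift}, either all $k$ components $\om_A(f_1,f_2)$
vanish or none does. The same is true of their stabilizations, since the
identifications in that lemma are induced by homotopy equivalences.
\end{proof}

If $k=\infty$, both Nielsen numbers are therefore zero, because the
compact manifold $C$ has only finitely many components.

\begin{Rem}\label{rem:formal}
For $k>2$ the proof of~\eqref{eq:equal} works for every homomorphism on
$\pi_m(\tilde N)\oplus\pi_m(\tilde N)$ which vanishes on loose pairs.
These pairs form a subgroup, namely the image of
$\pi_m(\tilde N\times\tilde N\setminus\text{diagonal})$, so we may use the
quotient map. Thus either all the pairs $(u,gv)$, $g\in G$, are loose or
none is.
\end{Rem}

\section{Looseness}\label{sec:loose}

\begin{proof}[Proof of proposition~\ref{pro:small}]
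It suffices to find a nowhere zero section $s$ of $f^*TN$, for then the
maps $\exp(\eps s)$ are the required approximations. For this purpose we
may assume that $f$ is smooth.

(i) Choose three distinct liftings $v,gv,hv$ of $f$, and consider
\[
 W=\{(x,y)\in S^m\times\tilde N\mid y\ne v(x),\ y\ne gv(x)\}.
\]
The projection from triples to pairs of distinct points of $\tilde N$ is
a fibre bundle~\cite{FN}, and $W\to S^m$ is its pullback by $(v,gv)$. The
fibre $F=\tilde N\setminus\{a,b\}$, where $a=v(0)$ and $b=gv(0)$, is
connected. Since $hv$ defines a section, the boundary homomorphism
$\pi_m(S^m)\to\pi_{m-1}(F)$ is zero.

For small $\eps$, the map $\xi\mapsto\exp(\eps\xi)$ sends the unit sphere
bundle of $v^*T\tilde N=f^*TN$ fibrewise into $W$. On the fibre it is the
inclusion $j\colon S^{n-1}\to F$ of a small sphere around $a$. By
naturality, the boundary homomorphism $\partial$ of the sphere bundle
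satisfies $j_*\circ\partial=0$. So if $j_*$ is injective, then
$\partial=0$ and the sphere bundle has a section.

To see that $j_*$ is injective (compare \cite[1.22]{K4}), choose a chart
$\RR\times\RR^{n-1}\subset\tilde N$ in which $a=(-1,0)$ and $b=(1,0)$.
Define $r\colon F\to\RR^{n-1}\cup\{\infty\}$ by
\[
 r(t,z)=\frac{z}{1-t^2-|z|^2}\qquad\text{if } t^2+|z|^2<1,
\]
and by $r=\infty$ elsewhere. This map is continuous, because $a$ and $b$
are the only points of the unit sphere with $z=0$. The inverse image of
the regular value $0$ is the open segment from $a$ to $b$, which $j$
meets once, transversally. Hence $r\circ j$ has degree $\pm1$, and $j_*$
is injective.

(ii) If $n$ is odd, then $N$ has a vector field without zeros, so let
$n$ be even. Then the suspension
$E\colon\pi_{m-1}(S^{n-1})\to\pi_m(S^n)$ is injective. For $m<2n-2$ this
is Freudenthal's theorem. Otherwise $2n-2\le m\le n+3$, so $n=2$ or $4$,
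and the boundary homomorphism of the Hopf fibration $S^{2n-1}\to S^n$
gives a left inverse of $E$.

Let $D\subset\RR^m$ be the closed unit ball. The complement of its
interior in $S^m$ is a disc, so we can choose the section $s$ of
lemma~\ref{lem:self} to have unit length there. Then $s|_D$ is linearly
homotopic, relative to $\partial D$, to the cone on
$q=s|_{\partial D}\colon S^{m-1}\to S^{n-1}$. Thus the framed manifold
$s^{-1}(0)$ represents $E[q]$, and theorem~\ref{thm:van} shows that
$E[q]=0$. Hence $q$ is nullhomotopic, and $s$ can be changed inside $D$
so that it has no zeros.
\end{proof}

\begin{thebibliography}{DG}

\bibitem[DG]{DG}
A.~Dold and D.~L.~Gon\c calves,
{\it Self-coincidence of fibre maps},
Osaka J. Math. {\bf 42} (2005), 291--307.

\bibitem[FN]{FN}
E.~Fadell and L.~Neuwirth,
{\it Configuration spaces},
Math. Scand. {\bf 10} (1962), 111--118.

\bibitem[K1]{K1}
U.~Koschorke,
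{\it Nonstabilized Nielsen coincidence invariants and Hopf--Ganea
homomorphisms},
Geom. Topol. {\bf 10} (2006); arXiv:math/0606025.

\bibitem[K2]{K2}
U.~Koschorke,
{\it Selfcoincidences and roots in Nielsen theory},
J. Fixed Point Theory Appl. {\bf 2} (2007), 241--259; arXiv:1002.3613.

\bibitem[K3]{K3}
U.~Koschorke,
{\it Minimizing coincidence numbers of maps into projective spaces},
Geom. Topol. Monogr. {\bf 14} (2008); arXiv:math/0606024.

\bibitem[K4]{K4}
U.~Koschorke,
{\it Minimum numbers and Wecken theorems in topological coincidence
theory.~I},
J. Fixed Point Theory Appl. {\bf 10} (2011); arXiv:1305.1664.

\bibitem[K5]{K5}
U.~Koschorke,
{\it Nielsen coincidence numbers, Hopf invariants and spherical space
forms},
Algebr. Geom. Topol. {\bf 14} (2014); arXiv:1305.1673.

\end{thebibliography}

\end{document}
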